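# Packing Thin Spanning Trees with Little or No Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spanning tree is α-thin if it contains at most an α fraction of every cut. A k-edge-connected graph has ⌊k/2⌋ edge-disjoint spanning trees [Nash-Williams 1961; Tutte 1961], and it has an O(1/k)-thin spanning tree [OpenAI 2026]. We ask how far the two conclusions can be combined. Can all the trees of a maximum packing be thin? If the thinness may not depend on the number of vertices, how many trees must be given up?

We show that an n-vertex graph with τ disjoint spanning trees has τ disjoint spanning trees that are all O(log n/τ)-thin. We also show that, for every s, it has τ − s disjoint spanning trees that are all (polylog(τ/s)/s)-thin. As a consequence, every fractional spanning tree can be rounded to a tree with 1+ε times its cost that exceeds each of its cuts by a factor of only Õ(1/ε).

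## 1 Introduction

Let G = (V,E) be an undirected loopless multigraph with n ≥ 2 vertices and m edges. For A ⊆ E and a nonempty proper subset S of V, let d_A(S) be the number of edges of A with exactly one endpoint in S. A spanning tree T is *α-thin* if d_T(S) ≤ α·d_E(S) for all such S. An *r-packing* is an edge set that is the disjoint union of r spanning trees. Every k-edge-connected graph contains a ⌊k/2⌋-packing, and this is best possible [NW61, Tut61].

On any fixed cut, the average tree in a τ-packing uses at most a 1/τ fraction of the edges. It is much harder to find one tree that does well on every cut. Goddyn [God04] conjectured that high edge connectivity forces a thin tree. Asadpour, Goemans, Mądry, Oveis Gharan and Saberi [AGM+17] obtained thinness O(log n/(k log log n)) by random sampling. Anari and Oveis Gharan [AO15] improved this to poly(log log n)/k. The optimal bound O(1/k) was recently proved by OpenAI [Ope26a], with a polynomial time construction in [Ope26b].

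These theorems produce one tree. Deleting O(1/k)-thin trees one after another yields Ω(k) of them, but with a small unspecified constant in place of 1/2. Splitting the edges at random, in the manner of Karger [Kar98, Kar99], keeps (1−ε)τ trees of a τ-packing with thinness O(log n/(ε²τ)). This bound depends on n, and it becomes useless as one tries to keep every tree.

Two questions arise. The first is whether the full number of trees is compatible with thinness. A maximum packing may have no spare edge anywhere, so even a slightly unbalanced split of the edges can destroy a tree. The second asks for the price, in trees, of a thinness bound independent of n. The fractional form of this question asks whether a thin tree can have cost close to that of a given fractional tree, and not just within a constant factor of it.

### 1.1 The main results

The first result keeps every tree.

**Theorem 1.** *If G has τ edge-disjoint spanning trees, then it has τ edge-disjoint spanning trees that are all O(log n/τ)-thin. With log m in place of log n, such trees can be found with high probability in polynomial time.*

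The second result removes the dependence on n. Below, b is an absolute constant.

**Theorem 2.** *If G has τ edge-disjoint spanning trees and 1 ≤ s ≤ τ/2, then it has at least τ − s edge-disjoint spanning trees that are all O(log^b(2τ/s)/s)-thin.*

Apply Theorem 2 to a k-edge-connected graph. Taking s proportional to k gives (1−ε)⌊k/2⌋ disjoint trees of thinness Õ(1/ε)/k. At the other end, for any fixed α > 0, there are k/2 − polylog(k) disjoint α-thin trees. So the conclusion of Goddyn's conjecture holds for a packing that is only polylogarithmically smaller than the Nash-Williams–Tutte bound.

Theorem 2 also gives a rounding theorem. Here δ(S) is the set of edges leaving S.

**Theorem 3.** *Let x be a rational point in the spanning tree polytope of G and let 0 < ε ≤ 1/2. There is a random spanning tree T with P[e ∈ T] ≤ (1+ε)x_e for every edge e, such that every outcome satisfies*

$$d_T(S)\le O\big(\varepsilon^{-1}\log^b(2/\varepsilon)\big)\cdot x(\delta(S))\quad\text{for all } S.$$

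*In particular, for any nonnegative edge costs, some such tree costs at most 1+ε times as much as x.*

These results stop short of the natural common strengthening of the two classical statements, namely τ disjoint trees that are all O(1/τ)-thin. We neither prove nor refute it. Theorems 2 and 3 are existence statements, and we claim no running time for them.

### 1.2 Overview of the proof

Both packing theorems repeatedly split a packing into two smaller ones, each receiving about its proportional share of every cut. We use the framework of [Ope26a], which represents the edges of a packing by short vectors in isotropic position. In that framework, an error of δ in splitting the vectors costs a δ fraction of the trees.

The main new ingredient, Lemma 7, eliminates this cost. We assign most edges to one of the two sides, leaving each side slightly below its share, and we leave the other edges undecided. The lemma shows that the undecided edges can always be distributed so that *no* tree is lost. The error then appears only in the cuts, where it is far cheaper. Cut errors need only have a bounded product over the levels of the recursion.

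Combining Lemma 7 with a random assignment gives Theorem 1. For Theorem 2 we replace randomness by the Marcus–Spielman–Srivastava theorem, which requires us to discard edges of high effective resistance first. Because Lemma 7 tolerates large errors, we can use a very lenient resistance cutoff. Splitting an r-packing then loses only polylog(r) trees.

### 1.3 Further related results and discussion

**Thin trees with costs.** Sampling a tree with prescribed marginals preserves the expected cost and gives thinness O(log n/log log n) relative to x [AGM+17, CVZ10]. The construction in [Ope26b] bounds both the cost and all cuts by constant multiples of their fractional values.

Sharper cost bounds were known for restricted families of cuts. For a chain of cuts, Linhares and Swamy [LS18] obtain cost factor 1+ε and thinness O(1/ε). For a laminar family, Blauth and Zenklusen [BZ26] obtain constant thinness with no increase in cost, strengthening the laminar thin trees of Klein and Olver [KO23]. Theorem 3 extends the Linhares–Swamy tradeoff to all cuts, up to the logarithmic factor.

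**Removing trees.** Klein, Olver and Yeoh [KOY26] study trees whose deletion leaves high connectivity, and they ask for proportional splittings of all cuts. Our halving steps control cuts only from above and do not address their conjectures.

**What is borrowed.** Iterated matrix halving was used for spectrally thin trees by Harvey and Olver [HO14]. From [Ope26a] we take the isotropic representation, the device of stacking two vector systems, and the fixed-point extraction of low-resistance edges. Lemma 9 below is their extraction theorem with different parameters, and Appendix A follows their proof. The geometric input is the hierarchy theorem of [AO15].

## 2 Reviewing the halving framework and identifying bottlenecks

For an edge e = uv, let b_e = 1_u − 1_v, and let L_A = Σ_{e∈A} b_e b_eᵀ. Then 1_Sᵀ L_A 1_S = d_A(S). For a positive definite matrix X, the *resistance* of e is R_X(e) = b_eᵀX⁻¹b_e. The *rank* of an edge set is the size of a largest forest in it. We write ⪯ for the positive semidefinite order.

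### 2.1 Packings as vectors

The following lemma is from [Ope26a, Section 5], where it is derived by the method of Barthe [Bar98].

**Lemma 4.** *Let H be an r-packing and let ρ > 0. There are vectors z_e ∈ ℝ^{n−1}, for e ∈ H, such that*

- *Σ_{e∈H} z_e z_eᵀ = I,*
- *‖z_e‖² ≤ (1+ρ)/r for all e, and*
- *for every A ⊆ H, the span of {z_e : e ∈ A} has dimension rank(A).*

We always take ρ = 1/(2|H|) and call these vectors a *frame* for H. For A ⊆ H we write M(A) = Σ_{e∈A} z_e z_eᵀ.

### 2.2 Splitting vectors

We use the theorem of Marcus, Spielman and Srivastava [MSS15] in the following form.

**Theorem 5.** *Let v_1, …, v_t be independent, finitely supported random vectors with Σ E[v_i v_iᵀ] = I and E‖v_i‖² ≤ θ for all i. With positive probability, Σ v_i v_iᵀ ⪯ (1+√θ)² I.*

To control cuts with Theorem 5, one needs edges of small resistance with respect to a matrix whose cut values are dominated by the graph. Such matrices come from hierarchies.

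A *hierarchy* is a laminar family that contains V and all singletons. For a member A ≠ V, let A* be the smallest member strictly containing A, and let O(A) be the set of edges of H between A and A* ∖ A. The hierarchy is *locally q-connected* in H if every member with at least two vertices induces a q-edge-connected subgraph of H. The next result is [AO15, Theorem 3.5] with λ = 1/q.

**Theorem 6.** *There are absolute constants a ≥ 0 and q_0 with the following property. Given q ≥ q_0 and a locally q-connected hierarchy in H, there is a positive definite matrix D such that 1_Sᵀ D 1_S ≤ d_H(S) for all nonempty proper S, and*

$$\frac1{|O(A)|}\sum_{e\in O(A)}R_D(e)\le \frac{(\ln q)^a}{q}$$

*for every member A ≠ V with |O(A)| ≥ d_H(A)/q.*

We set b = a + 4. A self-contained proof of Theorem 6 with the weaker bound q^{−31/40} appears in [Ope26a]. Using that version below gives Theorems 2 and 3 with O(ε^{−1.3}) in place of ε⁻¹log^b(2/ε), where ε = s/τ in Theorem 2.

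### 2.3 Two bottlenecks

A halving step can lose trees in two ways. First, if a split only guarantees M(A) ⪰ (1/2 − δ)I, then the frame certifies only about (1/2 − δ)r trees in A. Second, the edges above the resistance cutoff are discarded.

The two losses work against each other. Raising the cutoff discards fewer edges, but it lengthens the vectors and so increases δ. The step in [Ope26a] loses a fraction O(r^{−1/16}) of the trees. That suffices for finding one thin tree. To keep a 1−ε fraction of the trees at that rate, however, the recursion would have to stop at r ≈ ε^{−16}. The next section removes the first loss entirely.

## 3 Completing a partial split without losing trees

**Lemma 7.** *Let H be an r-packing with a frame, and let r = r_1 + r_2 with r_1, r_2 positive integers. Suppose H is partitioned into sets A_0, A_1, A_2 such that*

$$M(A_i)\preceq \frac{r_i}{r}\,I\qquad(i=1,2).$$

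*Then H can be partitioned into H_1 and H_2, where H_i is an r_i-packing and H_i ⊆ A_i ∪ A_0. The partition can be found in polynomial time without knowing the frame.*

*Proof.* For i = 1, 2, take r_i copies of the matroid on H whose independent sets are the forests contained in A_i ∪ A_0. By the matroid union theorem [Edm68], the largest union of r disjoint independent sets, one from each of these matroids, has size

$$\min_{Z\subseteq H}\Big(|Z|+\sum_{i=1,2} r_i\cdot\operatorname{rank}\big((A_i\cup A_0)\setminus Z\big)\Big). \tag{1}$$

Such a union can be found in polynomial time. It suffices to show that (1) is at least r(n−1) = |H|. In that case all r forests are spanning trees and together they use every edge.

Fix Z ⊆ H. For i = 1, 2, let U_i be the orthogonal complement of the span of {z_e : e ∈ (A_i ∪ A_0) ∖ Z}. Let U_0 = U_1 + U_2. Write u_i = dim U_i, and let Π_i be the orthogonal projection onto U_i. By Lemma 4, the ith rank in (1) equals n − 1 − u_i. We must therefore prove

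$$|Z|\ge r_1u_1+r_2u_2. \tag{2}$$

We estimate Φ = Σ_{i=0}^{2} tr(Π_i M(A_i)) from both sides.

If e ∈ A_i ∖ Z with i ∈ {1,2}, then Π_i z_e = 0. If e ∈ A_0 ∖ Z, then z_e is orthogonal to both U_1 and U_2, so Π_0 z_e = 0. Only the edges of Z contribute to Φ, and hence

$$\Phi\le\sum_{e\in Z}\|z_e\|^2\le\frac{(1+\rho)|Z|}{r}\le\frac{|Z|+1/2}{r}.$$

For the lower bound, substitute M(A_0) = I − M(A_1) − M(A_2). Since U_i ⊆ U_0, the matrix Π_0 − Π_i is an orthogonal projection of rank u_0 − u_i. The hypothesis on M(A_i) then gives

$$\Phi=u_0-\sum_{i=1,2}\operatorname{tr}\big((\Pi_0-\Pi_i)M(A_i)\big)\ge u_0-\sum_{i=1,2}\frac{r_i}{r}(u_0-u_i)=\frac{r_1u_1+r_2u_2}{r}.$$

Thus |Z| + 1/2 ≥ r_1u_1 + r_2u_2. Both sides of (2) are integers, so (2) follows. ∎

We have no control over which side receives an edge of A_0. In the applications, we charge all of A_0 to the cuts of both sides.

## 4 Halving a packing at random

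**Lemma 8.** *Let N ≥ n, and let H be an r-packing with r ≥ 30000 ln N. Put r_1 = ⌊r/2⌋, r_2 = ⌈r/2⌉ and η = √(300 ln N / r). With probability at least 1 − N⁻⁷, a polynomial time algorithm partitions H into an r_1-packing H_1 and an r_2-packing H_2 such that*

$$\frac{d_{H_i}(S)}{r_i}\le(1+6\eta)\,\frac{d_H(S)}{r}\qquad\text{for all }S\text{ and }i=1,2.$$

*Proof.* Note that η ≤ 1/10 and r_i/r ≥ 1/3. Independently place each edge in A_i with probability p_i = r_i/r − η, for i = 1, 2, and in A_0 with the remaining probability 2η. We have p_i ≥ 1/5.

Fix a frame for H. The matrix M(A_i) has expectation p_i I, and it is a sum of independent positive semidefinite matrices of norm at most 2/r. By the matrix Chernoff bound [Tro12],

$$P\big[\lambda_{\max}(M(A_i))>(1+\eta)p_i\big]\le n\exp(-\eta^2p_ir/6)\le N^{-9}.$$

Since (1+η)p_i ≤ r_i/r, Lemma 7 applies except with probability 2N⁻⁹.

Next consider the cuts. Each edge lies in A_i ∪ A_0 with probability r_i/r + η. By Hoeffding's inequality, for a fixed S,

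$$P\big[d_{A_i\cup A_0}(S)>(r_i/r+2\eta)\,d_H(S)\big]\le \exp(-2\eta^2d_H(S))=N^{-600\,d_H(S)/r}.$$

The graph (V,H) is r-edge-connected. For each integer j ≥ 1, it therefore has at most n^{2(j+1)} cuts with size in [jr, (j+1)r) [KS96]. Summing over j and i, the probability that some cut exceeds its bound is less than N⁻⁹.

The total failure probability is at most 3N⁻⁹ ≤ N⁻⁷. On success, Lemma 7 gives packings H_i ⊆ A_i ∪ A_0, and r_i/r + 2η ≤ (1+6η)r_i/r. ∎

## 5 Halving a packing at a loss of polylog(r) trees

In this section, put

$$\sigma=(\ln r)^{-4},\qquad \ell(r)=\lceil 128\ln^b r\rceil.$$

"Sufficiently large" always means larger than an absolute constant.

We first discard the edges of high resistance. The cutoff is only polylogarithmically small, so very few trees are lost.

**Lemma 9.** *For sufficiently large r, every r-packing H admits a positive definite matrix X such that*

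- *L_H ⪯ X,*
- *1_Sᵀ X 1_S ≤ 3d_H(S) for all nonempty proper S, and*
- *the edges of H with R_X(e) ≤ 4σ contain an (r − ℓ(r))-packing.*

The proof is in Appendix A. We now split the surviving edges.

**Lemma 10.** *Let r be sufficiently large and let r′ = ⌊(r − ℓ(r))/2⌋. Every r-packing H contains disjoint r′-packings H_1 and H_2 such that*

$$d_{H_i}(S)\le\frac12\Big(1+\frac{126}{\ln^2 r}\Big)d_H(S)\qquad\text{for all }S\text{ and }i=1,2.$$

*Proof.* Take X from Lemma 9, and let H′ ⊆ H be a 2r′-packing all of whose edges have R_X(e) ≤ 4σ. Fix a frame for H′. For e ∈ H′, define

$$w_e=\begin{pmatrix}z_e\\ X^{-1/2}b_e\end{pmatrix},\qquad W=\sum_{e\in H'}w_ew_e^{\mathsf T}.$$

For large r we have ‖w_e‖² ≤ 1/r′ + 4σ ≤ 5σ. The diagonal blocks of W are I and X^{−1/2}L_{H′}X^{−1/2} ⪯ I. Since W is positive semidefinite, this implies W ⪯ 2I.

Let γ = 18√σ, which is less than 1 for large r. Put p_0 = γ and p_1 = p_2 = (1−γ)/2. Independently place each e ∈ H′ in A_i with probability p_i. When e is placed in A_i, let v_e be the vector with three blocks whose ith block is w_e/√(2p_i) and whose other blocks are zero. Then

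$$\sum_e E[v_ev_e^{\mathsf T}]=\tfrac12 I_3\otimes W\preceq I,\qquad E\|v_e\|^2=\tfrac32\|w_e\|^2\le 8\sigma.$$

Write I − ½I_3 ⊗ W as a finite sum of outer products of deterministic vectors, each of squared norm at most 8σ. Apply Theorem 5 to the v_e together with these vectors, and then subtract the deterministic terms. Since (1+√(8σ))² ≤ 1 + 9√σ for large r, some outcome satisfies

$$\sum_e v_ev_e^{\mathsf T}\preceq\tfrac12I_3\otimes W+9\sqrt\sigma\,I.$$

The ith diagonal block of this inequality reads

$$\sum_{e\in A_i}w_ew_e^{\mathsf T}\preceq p_i\,(W+\gamma I)\qquad(i=0,1,2). \tag{3}$$

Restrict (3) to the frame coordinates. For i = 1, 2 we get

$$M(A_i)\preceq \tfrac12(1-\gamma)(1+\gamma)I\preceq\tfrac12 I.$$

By Lemma 7, H′ splits into two r′-packings H_i ⊆ A_i ∪ A_0.

Now restrict (3) to the remaining coordinates and conjugate by X^{1/2}. This gives L_{A_i} ⪯ p_i(L_{H′} + γX) for i = 0, 1, 2. Evaluating at 1_S yields d_{A_i}(S) ≤ p_i(1+3γ)d_H(S). Therefore, for i = 1, 2,

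$$d_{H_i}(S)\le(p_i+p_0)(1+3\gamma)\,d_H(S)\le\tfrac12(1+7\gamma)\,d_H(S).$$

Finally, 7γ = 126/ln² r. ∎

## 6 Putting things together

*Proof of Theorem 1.* Let N ≥ n and K = 30000 ln N. Start with a τ-packing in G, and apply Lemma 8 to any current packing that has at least K trees. When no such packing remains, decompose each packing into trees arbitrarily. No tree is lost, so the result is τ disjoint spanning trees.

Consider the sequence of splits leading to one final packing H, and suppose they all succeed. Each split multiplies the number of trees by at most 2/3. Counting backwards from i = 0, the ith split is thus applied to at least (3/2)^i K trees, and it has η ≤ (1/10)(2/3)^{i/2}. These values of η sum to less than 0.546, so the product of the factors 1+6η is less than 27.

Since H has fewer than K trees, every tree T ⊆ H satisfies

$$d_T(S)\le d_H(S)\le\frac{27K}{\tau}\,d_E(S).$$

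For existence, take N = n and choose a successful outcome at each split. For the algorithm, take N = m+1. There are fewer than τ ≤ m splits, so all of them succeed with probability at least 1 − N⁻⁶. ∎

*Proof of Theorem 2.* Let ε = s/τ and K = Cε⁻¹ln^b(2/ε), where C is a large absolute constant. Put r_0 = τ. While r_j ≥ K, put r_{j+1} = ⌊(r_j − ℓ(r_j))/2⌋. Let h be the first index with r_h < K.

Start from a τ-packing and apply Lemma 10 to every current packing, h times in succession. This produces 2^h disjoint r_h-packings. For j < h we have r_j ≥ 2^{h−1−j}K.

We first count the trees. We have 2r_{j+1} ≥ r_j − 130 ln^b r_j, and the function (ln^b r)/r is decreasing for r ≥ K. Hence

$$\frac{2^hr_h}{\tau}\ge1-130\sum_{i\ge0}\frac{\ln^b(2^iK)}{2^iK}\ge 1-O\Big(\frac{\ln^bK}{K}\Big)\ge1-\varepsilon,$$

where the last step holds when C is large enough. So at least τ − s trees remain.

Next we bound the cuts. Each final packing H satisfies

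$$\frac{d_H(S)}{d_E(S)}\le2^{-h}\prod_{j<h}\Big(1+\frac{126}{\ln^2r_j}\Big)\le2^{-h}\exp\Big(\sum_{i\ge0}\frac{126}{(\ln K+i\ln2)^2}\Big)=O(2^{-h}).$$

Since 2^h r_h ≥ τ/2 and r_h < K, we have 2^{−h} ≤ 2K/τ. Every tree in every final packing therefore has thinness O(K/τ) = O(log^b(2τ/s)/s). ∎

## 7 Rounding fractional spanning trees to thin trees

*Proof of Theorem 3.* Write x as a convex combination of spanning trees with rational coefficients. Let τ ≥ 2/ε be a common denominator of the coefficients. The multigraph with τx_e copies of each edge e is then a τ-packing, and its cut at S has size τ·x(δ(S)).

Apply Theorem 2 to this multigraph with s = ετ/2, and choose one of the resulting trees uniformly at random. Each of them satisfies

$$d_T(S)\le O\Big(\frac{\log^b(2/\varepsilon)}{\varepsilon\tau}\Big)\cdot\tau\,x(\delta(S)).$$

There are at least (1−ε/2)τ trees. They are disjoint, so at most τx_e of them contain a copy of e. Thus P[e ∈ T] ≤ x_e/(1−ε/2) ≤ (1+ε)x_e. The statement about costs follows by taking expectations. ∎

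## A Proofs for Section 5

We prove Lemma 9. The argument is that of [Ope26a, Section 4], with new parameters and with the limiting step expressed through Kakutani's theorem.

Let q = r − ℓ(r). For large r we have q ≥ r/2 and q ≥ q_0. Put

$$\varphi=\frac{(\ln q)^a}{q},\qquad \beta=16\Big(\frac{\varphi}{\sigma}+\frac1q\Big).$$

Then β ≤ 64(ln^b r)/r, so

$$(1-2\beta)\,r\ge q. \tag{4}$$

We use a standard consequence of the Nash-Williams–Tutte theorem, proved in [Ope26a, Section 2].

**Lemma 11.** *In a graph F, consider the vertex sets that induce q edge-disjoint spanning trees, singletons included. The maximal such sets form a partition of V, and this partition coarsens when edges are added to F. If it has p > 1 parts, then fewer than q(p−1) edges of F join different parts.*

Let 𝒦 be the set of symmetric matrices X with X ⪰ L_H + I/n and 1_SᵀX1_S ≤ 3d_H(S) for all nonempty proper S. This set is closed and convex, and it contains L_H + I/n. The singleton cuts bound the diagonal entries of its members, so it is compact.

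For X ∈ 𝒦 and t > 0, define

- F_t(X), the set of edges of H with R_X(e) ≤ t,
- 𝒫_t(X), the partition of Lemma 11 for (V, F_t(X)), and
- B_t(X), the set of all edges of H that join different parts of 𝒫_t(X).

**Lemma 12.** *For every X ∈ 𝒦 there is Y ∈ 𝒦 such that, for all t > 0, at most β|B_t(X)| edges of B_t(X) have R_Y(e) > σ.*

*Proof.* As t increases, 𝒫_t(X) coarsens from the singletons to {V}. For each integer i ≥ 0, select the finest of these partitions with 2^i ≤ |B_t(X)| < 2^{i+1}, if there is one. List the selected partitions from fine to coarse as 𝒬_0, …, 𝒬_{h−1}, and put 𝒬_h = {V}. Let C_j be the set of edges of H that cross 𝒬_j. The sizes |C_j| lie in distinct dyadic ranges, so Σ_{j′≥j}|C_{j′}| ≤ 4|C_j|.

The parts of these partitions form a locally q-connected hierarchy in H. Take D from Theorem 6 and set Y = L_H + I/n + D. Then Y ∈ 𝒦 and R_Y(e) ≤ R_D(e) for every e. Call an edge *bad* if R_Y(e) > σ.

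Every edge of C_j ∖ C_{j+1} lies in O(A) for some part A of 𝒬_j that is not a part of 𝒬_{j+1}. There are two cases for such a part.

- If |O(A)| ≥ d_H(A)/q, then by Markov's inequality O(A) has at most (φ/σ)|O(A)| ≤ (φ/σ)d_H(A) bad edges.
- Otherwise, O(A) has fewer than d_H(A)/q edges in total.

The values d_H(A) sum to 2|C_j| over the parts of 𝒬_j. Hence C_j ∖ C_{j+1} has at most (β/8)|C_j| bad edges. Summing over the later indices, C_j has at most (β/2)|C_j| bad edges.

Finally, each nonempty B_t(X) is contained in a set C_j with |C_j| < 2|B_t(X)|. The lemma follows. ∎

*Proof of Lemma 9.* For Y ∈ 𝒦, define g_e(Y) = min{1, σ/R_Y(e)}. This function is continuous. It is also concave, because 1/R_Y(e) = min{yᵀYy : b_eᵀy = 1} is a minimum of linear functions of Y.

Call t > 0 *regular* for X if t differs from every R_X(e). Let Γ(X) be the set of Y ∈ 𝒦 such that

$$\sum_{e\in B_t(X)}g_e(Y)\ge(1-\beta)\,|B_t(X)|\qquad\text{for every }t\text{ regular for }X. \tag{5}$$

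The set Γ(X) is convex, and it is nonempty by Lemma 12.

The map Γ also has a closed graph. Suppose X_i → X and Y_i → Y with Y_i ∈ Γ(X_i), and let t be regular for X. For large i, the value t is regular for X_i and F_t(X_i) = F_t(X). So B_t(X_i) = B_t(X), and (5) passes to the limit.

By Kakutani's fixed point theorem [Kak41], some X ∈ 𝒦 satisfies X ∈ Γ(X). Choose t ∈ (2σ, 4σ) that is regular for X, and write B = B_t(X). Every edge of B ∖ F_t(X) has g_e(X) < 1/2. By (5), there are at most 2β|B| such edges.

Suppose 𝒫_t(X) has p > 1 parts. Since H is an r-packing, |B| ≥ r(p−1). By (4),

$$|B\cap F_t(X)|\ge(1-2\beta)\,r\,(p-1)\ge q(p-1),$$

which contradicts Lemma 11.

Hence 𝒫_t(X) = {V}, so F_t(X) contains a q-packing. All of its edges have R_X(e) ≤ t < 4σ. The other two properties of X hold because X ∈ 𝒦. ∎
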